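# The Scaling Limit of Sparse Random Graphs with an Excluded Planar Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an addable minor-closed class of graphs that contains every cycle and omits some planar graph. We show that its uniform connected member with $n$ vertices and $n-1+q$ edges, with distances divided by $\sqrt n$, converges in the Gromov–Hausdorff sense to a multiple of Aldous' Brownian tree whenever $1\ll q\ll n$. The multiple does not depend on $q$, and equals $\sqrt3$ for outerplanar graphs. The same limit describes the largest component of a uniform member with $n$ vertices and $M$ edges, from the end of the critical window up to $M=(1-\eta)n$.

## 1 Introduction

The continuum random tree (CRT) of Aldous [3, 4] governs the large-scale geometry of many random graphs that are assembled from small pieces in a tree-like fashion. Examples include dissections of polygons [8] and graphs from subcritical classes [17]; see [21] for a general treatment and [13] for recent work on block-weighted models. In these results the number of edges is either left free or influenced by a fixed weight, so that the number of independent cycles is proportional to the number of vertices.

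Another line of research, modelled on the evolution of the Erdős–Rényi graph, prescribes the number $M$ of edges. A giant component appears at $M=n/2+O(n^{2/3})$ in random forests [14], planar graphs [11] and outerplanar graphs [12], and these works determine the orders of components and cores. Inside the critical window, the metric structure of the unconstrained model is described in [1]. Past the window, the giant component of an outerplanar graph has many cycles, but far fewer cycles than vertices. To our knowledge its scaling limit has remained open, as has that of series-parallel graphs. We determine it here for both, and for many other classes.

Recall that a minor-closed class is *addable* if its excluded minors are 2-connected, so that a graph belongs to the class exactly when its blocks do. Throughout the paper:

> $\mathcal A$ is an addable minor-closed class which contains every cycle and omits at least one planar graph.

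Cacti, outerplanar graphs, series-parallel graphs and graphs of tree-width at most $k$, for any $k\ge2$, are all of this kind. The exclusion of a planar graph is the condition that Noy [16] singled out in connection with subcriticality. The *rank* of a connected graph is $q(G)=|E(G)|-|V(G)|+1$. We write $d$ for the graph distance and $\mathcal T_e$ for the CRT coded by a normalised Brownian excursion.

**Theorem 1.1.** *There is a constant $\gamma_{\mathcal A}\in(0,\infty)$ with the following property. Let $q_n\to\infty$ with $q_n=o(n)$, and let $\mathbf G_n$ be uniform among the connected members of $\mathcal A$ with vertex set $[n]$ and rank $q_n$. Then, for the Gromov–Hausdorff topology,*
$$\Big(V(\mathbf G_n),\frac{d}{\sqrt n}\Big)\xrightarrow[n\to\infty]{(d)}\gamma_{\mathcal A}\cdot\mathcal T_e .$$
*For outerplanar graphs and for cacti, $\gamma_{\mathcal A}=\sqrt3$.*

Uniform trees converge to $2\mathcal T_e$. For outerplanar graphs, then, any unbounded sublinear number of extra edges shortens distances by the same factor $\sqrt3/2$. The general constant is given in (7.1).

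**Theorem 1.2.** *Let $M=n/2+s$, where $s/n^{2/3}\to\infty$ and $\limsup M/n<1$. Let $\mathbf H_n$ be the largest component of a uniform member of $\mathcal A$ with vertex set $[n]$ and $M$ edges. Then, for the Gromov–Hausdorff topology,*
$$\Big(V(\mathbf H_n),\frac{d}{\sqrt{|V(\mathbf H_n)|}}\Big)\xrightarrow[n\to\infty]{(d)}\gamma_{\mathcal A}\cdot\mathcal T_e .$$

We do not treat $M=(1+o(1))n$ without the assumption of connectedness.

As in [8, 17], distances will be sums of local contributions along a path in a tree, and will obey a law of large numbers. The difficulty is that a vanishing proportion of the blocks, of diverging size $\sqrt{n/q_n}$, affects the limit as much as all the bridges together. We therefore condition on the blocks (Section 2), and prove a limit theorem for arbitrary prescribed blocks (Section 3). The large blocks are then studied through their kernels. Section 4 shows that cubic kernels are subcritical, by means of a differential inequality of the type used for lattice trees [22]. Section 5 shows that all other kernels are negligible. These estimates give the statistics of the blocks in Section 6, and the theorems follow in Section 7.

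The letters $c,C$ denote positive constants which may depend on $\mathcal A$ and change from line to line.

## 2 Connected graphs and trees of blocks

Let $G$ be a connected graph on $[n]$. Its blocks are its bridges and its maximal 2-connected subgraphs. We root each block at its vertex closest to $n$. Every vertex other than $n$ is then a non-root vertex of exactly one block, which we call its *owner*.

For a rooted block $\beta$ with root $o$, let $b(\beta)$ be the number of non-root vertices, and put $W(\beta)=\sum_{v\in\beta}d(o,v)$. Notice that $W\le b^2$.

**Definition 2.1.** Let $\beta_1,\dots,\beta_k$ be rooted blocks with unlabelled roots, whose non-root vertices partition $[n-1]$. Give the vertex $n$ a fictitious owner $\beta_0$. A *gluing* is a map $\pi:\{1,\dots,k\}\to[n]$ such that joining each $\beta_i$ to the owner of $\pi(i)$ produces a tree on $\{\beta_0,\dots,\beta_k\}$. We regard it as the graph obtained by identifying the root of each $\beta_i$ with $\pi(i)$.

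Put $b_i=b(\beta_i)$ and $b_0=1$. By the weighted form of Cayley's formula there are $b_0(b_0+\dots+b_k)^{k-1}=n^{k-1}$ gluings. This gives a classical formula (see [9, 15]): if $\sum_\beta N_\beta b(\beta)=n-1$ and $k=\sum_\beta N_\beta$, the number of connected graphs on $[n]$ with $N_\beta$ blocks of each rooted isomorphism type $\beta$ is
$$(n-1)!\;n^{k-1}\prod_\beta\frac1{N_\beta!\,|\mathrm{Aut}\,\beta|^{N_\beta}}.\tag{2.1}$$
Moreover, given its rooted blocks, $\mathbf G_n$ is a uniform gluing.

We sample gluings by the birthday construction of Camarri and Pitman [7]. Let $Y_0=n$, and let $Y_1,Y_2,\dots$ be independent and uniform in $[n]$. Write $A_t$ for the set of vertices that share an owner with one of $Y_0,\dots,Y_t$. An index $j\ge1$ is a *repeat* if $Y_j\in A_{j-1}$, and is *fresh* otherwise.

**Lemma 2.2.** *Attach the owner of $Y_j$ at $Y_{j-1}$, for each fresh $j$. The result is a uniform gluing.*

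*Proof.* The owners of the $Y_j$ form the random walk for the conductances $b_ib_{i'}$. By the Aldous–Broder theorem [2, 6], its first-entrance tree has a law proportional to $\prod_{i\ge1}b_{\mathrm{parent}(i)}$. Given the sequence of owners, the attachment vertices are independent and uniform among the vertices owned by the respective parents. ∎

## 3 Distances in a random gluing

**Proposition 3.1.** *For each $n$, take rooted blocks as in Definition 2.1, and suppose that*
$$\Delta:=\max_i b_i=o(\sqrt n),\qquad\frac1n\sum_{i\ge1}b_i^2\to\sigma^2<\infty,\qquad\frac1n\sum_{i\ge1}W(\beta_i)\to\mu .$$
*Then their uniform gluing, with distances divided by $\sqrt n$, converges in distribution to $\frac{2\mu}\sigma\mathcal T_e$ for the Gromov–Hausdorff topology.*

*Proof.* For $v<n$, let $b(v)$ be the value of $b$ on the owner of $v$, and let $D(v)$ be the distance from $v$ to the root of its owner. Put $b(n)=D(n)=0$. Then $D\le b\le\Delta$. The means of $b(Y_1)$ and $D(Y_1)$ tend to $\sigma^2\ge1$ and $\mu\ge1$, and their variances are at most $\Delta\,\mathbb E\,b(Y_1)=o(\sqrt n)$.

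Fix $\kappa>0$ and let $T=\lfloor\kappa\sqrt n/\sigma\rfloor$. Kolmogorov's inequality gives, uniformly in $t\le T$,
$$\sum_{j\le t}b(Y_j)=\sigma^2t+o_{\mathbb P}(\sqrt n),\qquad\sum_{j\le t}D(Y_j)=\mu t+o_{\mathbb P}(\sqrt n).\tag{3.1}$$
Given the past, $j$ is a repeat with probability $|A_{j-1}|/n$, and $\mathbb E|A_j|\le1+j\,\mathbb E\,b(Y_1)$. Hence the number $r$ of repeats up to time $T$ is bounded in probability. So (3.1) remains true when the sums are restricted to fresh indices. In particular, $|A_t|=\sigma^2t+o_{\mathbb P}(\sqrt n)$.

For a repeat $j$, let $\rho(j)$ be the time of the first visit to the owner of $Y_j$. For $i<j$, the conditional probability that $j$ is a repeat with $\rho(j)\le i$ is $|A_i|/n$. Thus the compensator of the point process formed by the pairs $\frac{\sigma}{\sqrt n}(j,\rho(j))$ converges in probability to Lebesgue measure on $\{(x,y):0<y<x<\kappa\}$. The process therefore converges to a Poisson process with that intensity.

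Build a tree on $\{0,\dots,T\}$ as follows. Join each fresh $j$ to $j-1$ by an edge of length $D(Y_j)$, and each repeat $j$ to $\rho(j)$ by an edge of length zero. By the above, this tree rescaled by $\sigma/(\mu\sqrt n)$ converges to the tree of total length $\kappa$ in Aldous' line-breaking construction [3].

A geodesic from $Y_i$ to $Y_j$ in the gluing crosses the blocks lying between them in the tree of blocks. With at most $r+3$ exceptions, each block is crossed between its root and its first visited vertex. Hence $d(Y_i,Y_j)$ differs from the distance between $i$ and $j$ in our tree by $O((r+1)\Delta)$. Every vertex of $A_T$ is within distance $\Delta$ of some $Y_j$ with $j\le T$. So $(A_T,d)$ has the same scaling limit as the tree.

As $\kappa\to\infty$, the line-breaking trees converge to $2\mathcal T_e$ [3, 4]. It remains to compare $A_T$ with the whole graph. Apply Lemma 3.2 below to $t=T,2T,4T,\dots$. Outside an event of probability $O(\kappa^{-1/8})$, every vertex is within distance $O(\kappa^{-1/4}\sqrt n)$ of $A_T$, which concludes the proof. ∎

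The lemma adapts Aldous' chaining argument [3] to blocks of unequal sizes. Its constants may depend on $\sup_n\mathbb E\,b(Y_1)$.

**Lemma 3.2.** *Let $\sqrt n\le t\le n$ and $\lambda=t^2/n$. Put $t'=2t$ if $t\le n/2$, and $t'=\infty$ otherwise, with $A_\infty=[n]$. With probability at least $1-C\lambda^{-1/16}$, every vertex of $A_{t'}$ is within distance $4\sqrt n\,\lambda^{-1/8}$ of $A_t$.*

*Proof.* We may assume that $\lambda$ is large. Put $N=(n/t)\lambda^{1/8}$. A *run* is a maximal interval of fresh indices in $(t,t']$, and its *mass* is the sum of $b(Y_j)$ over the run. Each of the following four statements fails with probability $O(\lambda^{-1/16})$.

(a) *We have $|A_t|\ge t/2$.* The number of distinct values among $Y_1,\dots,Y_t$ has mean at least $0.6\,t$, and the bounded differences inequality applies.

(b) *We have $|A_{t'}|\le\lambda^{1/16}t$, and there are at most $\lambda^2$ runs.* If $t'=2t$, these two quantities have means $O(t)$ and $O(\lambda)$. If $t'=\infty$, they are at most $n\le2t$ and $n\le4\lambda$.

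(c) *Every block not visited by time $t$ has $b\le N$.* There are $O(\lambda)$ blocks with $b>n/t$, and a block with $b>N$ is missed with probability at most $\exp(-\lambda^{1/8})$.

(d) *Each of the first $\lambda^2$ runs has mass at most $2N\lambda^{1/8}$.* We work on (a) and (c). A run starts at a stopping time, and every later index ends it with conditional probability at least $t/2n$. So it contains $\lfloor N\rfloor$ further indices with probability at most $\exp(-\lambda^{1/8}/4)$. Let $X$ be the sum of $b(Y_j)\mathbf 1_{b(Y_j)\le N}$ over the next $\lfloor N\rfloor$ indices. Then
$$\mathbb E\exp(X/N)\le\big(1+2\,\mathbb E\,b(Y_1)/N\big)^N\le C,$$
so $X>N\lambda^{1/8}$ has probability $O(\exp(-\lambda^{1/8}))$. A union bound gives (d).

Now condition on $Y_1,\dots,Y_t$, on the set of repeats, and on the values at fresh indices. This determines (a)–(d), which we assume. The values at the repeats $j>t$ are then independent, and $Y_j$ is uniform in $A_{j-1}$. So each run is attached to $A_t$ with probability at least $\lambda^{-1/16}/2$, and otherwise to an earlier run.

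Outside an event of probability $\lambda^2\exp(-c\lambda^{1/16})$, every run is therefore linked to $A_t$ by a chain of at most $2\lambda^{1/8}$ runs. The blocks of a run form a connected graph whose diameter is at most its mass. All the distances in question are thus at most $4N\lambda^{1/4}=4\sqrt n\,\lambda^{-1/8}$. ∎

## 4 Cubic kernels

By the theorems of Robertson and Seymour [18, 19], $\mathcal A$ has finitely many excluded minors, and its members have tree-width at most some $\tau\ge2$.

Multigraphs will be loopless, and their automorphisms act on half-edges. All sums run over isomorphism classes. We shall often use orbit counting: the sum of $1/|\mathrm{Aut}|$ over the classes of marked versions of an object $K$ is the number of markings divided by $|\mathrm{Aut}\,K|$.

**Lemma 4.1.** *Up to isomorphism, at most $C^j$ connected multigraphs have $j$ edges and tree-width at most $\tau$.*

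*Proof.* The underlying simple graph is a subgraph of a $\tau$-tree with $O(j)$ vertices and edges. Such a $\tau$-tree can be described by a plane tree with a bounded amount of information at each node. There are exponentially many choices of the subgraph and of the multiplicities. ∎

**Definition 4.2.** Let $\mathcal K$ be the set of connected bridgeless cubic multigraphs all of whose simple subdivisions belong to $\mathcal A$. A member $K$ has $v(K)=2q(K)-2$ vertices and $L_K=3q(K)-3$ edges. Put
$$m(u)=\frac u2+\sum_{K\in\mathcal K}\frac{L_K(L_K+1)}{|\mathrm{Aut}\,K|}\,u^{q(K)},$$
and let $R$ be the radius of convergence of this series.

Lemma 4.1 gives $R>0$. Notice that a connected bridgeless cubic topological minor of a member of $\mathcal K$ is again in $\mathcal K$.

**Proposition 4.3.** *We have $m(u)\to\infty$ as $u\uparrow R$. In particular, there is a unique $u_*\in(0,R)$ with $m(u_*)=1$.*

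We shall use a theorem of Seymour and Thomas. A *carving* of a multigraph is a tree with inner degrees three whose leaves are the vertices of the multigraph. Each edge of the tree splits the vertices into two sides. The *width* is the largest number of edges between the two sides of such a split. By [20, (5.1)], a 2-connected multigraph with a carving of width at most $w$ has one in which, in addition, both sides of every split induce connected subgraphs.

Members of $\mathcal K$ have carvings of width at most $w=3(\tau+1)$. To see this, take a tree-decomposition whose tree has degrees at most three, and hang each vertex next to a bag containing it. Every edge across a split then has an end in one fixed bag.

*Proof of Proposition 4.3.* We may assume $R<\infty$. For an integer $N$, put
$$f_{j,N}(z)=\sum_{K\in\mathcal K,\ v(K)\le N}\frac{v(K)^jz^{v(K)}}{|\mathrm{Aut}\,K|}.$$
We claim that, uniformly in $N$ and for $z$ in a compact subset of $(0,\infty)$,
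$$f_{3,N}(z)\le C\big(1+f_{2,N}(z)\big)^3.\tag{4.1}$$

The left side counts members of $\mathcal K$ with three marked vertices. Triples with a repetition contribute at most $3f_{2,N}$. Given distinct vertices $v_1,v_2,v_3$ of $K$, take a carving with connected sides and remove the median of the three corresponding leaves. We obtain a partition $V(K)=X_1\cup X_2\cup X_3$ with $v_i\in X_i$. Both $X_i$ and its complement are connected, and between $2$ and $w$ edges leave $X_i$.

Regard $X_i$ as a multigraph with a marked vertex and numbered dangling half-edges. The marked multigraph $K$ is determined by these three objects and by one of boundedly many matchings of their dangling half-edges. Automorphisms of the three objects extend to $K$. It is therefore enough to show that the objects that occur, weighted by $z^{|X|}/|\mathrm{Aut}\,X|$, have total weight $O(f_{2,N}(z))$.

Keep $X_i$, the edges leaving it, and a minimal tree in the complement connecting their outer ends. Then suppress the vertices of degree two. The result $K_i$ is a connected cubic topological minor of $K$. It is bridgeless: the new edges lie on cycles through the connected set $X_i$, and cycles of $K$ can be rerouted through the tree. So $K_i\in\mathcal K$, and
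$$|X_i|\le v(K_i)\le\min(N,|X_i|+w).$$

We recover $X_i$, with the same automorphism group, by marking in $K_i$ a vertex and a tree of bounded size with numbered ends. As $K_i$ is cubic, there are $O(v(K_i)^2)$ such markings. This proves (4.1).

Since $zf_{2,N}'=f_{3,N}$, the derivative of $(1+f_{2,N})^{-2}$ is bounded below near $\sqrt R$, uniformly in $N$. If $m(R)$ were finite, then $f_{2,N}(\sqrt R)$ would be bounded in $N$. The same would then hold at some $z>\sqrt R$, contradicting the definition of $R$. ∎

## 5 Blocks with a deficient kernel

A 2-connected graph that is not a cycle is a subdivision of a unique multigraph $K$ of minimum degree at least three, its *kernel*. We write $l(e)$ for the length of the path that replaces an edge $e$ of $K$. Fix $h\ge3$ larger than the number of vertices of every excluded minor of $\mathcal A$.

**Lemma 5.1.** *Suppose that a member of $\mathcal A$ contains a path of length at least $h$ whose inner vertices have degree two. Then lengthening this path gives another member of $\mathcal A$.*

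*Proof.* Suppose that, after one subdivision, the graph contains a model of an excluded minor. The path now has at least $h$ inner vertices. Either one of them is in no branch set, or two are in the same one, which then contains an edge of the path. In both cases some edge of the path can be contracted without destroying the model, a contradiction. ∎

Membership of $\mathcal A$ thus depends only on the *shape* $S=(K,\min(l,h))$. From now on we consider only shapes of members of $\mathcal A$. An edge is *long* if its label is $h$, and *short* otherwise. Adapting a notion from [11], define the *deficiency* by
$$\delta(S)=3q(S)-3-\#\{\text{long edges}\}=\sum_{v\in K}(\deg v-3)+\#\{\text{short edges}\}.$$
The shapes of deficiency zero are exactly the members of $\mathcal K$ with all edges long.

**Proposition 5.2.** *There is $u_1\in(u_*,R)$ such that, for all $\delta\ge1$,*
$$\sum_{S:\ \delta(S)=\delta}\frac{u_1^{q(S)}}{|\mathrm{Aut}\,S|}\le C^\delta .$$

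What matters here is that $u_1$ is strictly larger than $u_*$. We shall cut a shape into cubic pieces, and we begin by counting those.

A *piece* is a connected multigraph with some unpaired half-edges, called *legs*, in which all degrees equal three. It is *planted* if one leg is distinguished. Its *cells* are the components left after deleting its bridges. The *ports* of a cell are the legs and the halves of bridges at its vertices.

A cell is *admissible* in two cases:

- It is a single vertex.
- It has at least two ports, and is a cycle or a subdivision of a member of $\mathcal K$. If it has exactly two ports, we also require that joining them by an edge gives a member of $\mathcal K$.

A piece is admissible if all its cells are.

**Lemma 5.3.** *There is $u_1\in(u_*,R)$ such that, with $z=\sqrt{u_1}$, the sum of $z^{v(P)}/|\mathrm{Aut}\,P|$ over the planted admissible pieces $P$ with $a$ legs is at most $C^a$.*

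*Proof.* Let $z=\sqrt u$ with $u<R$. Let $\Phi(x)$ count admissible cells with a distinguished port, with weight $1/|\mathrm{Aut}|$, a factor $z$ per vertex and a factor $x$ per other port. Let $P(t)$ count planted admissible pieces in the same way, with a factor $t$ per undistinguished leg. Decomposing at the cell of the distinguished leg gives $P(t)=\Phi(t+P(t))$.

If the extra requirement on cells with two ports is dropped, $\Phi(x)$ becomes
$$\frac{zx^2}2+\frac{z^2x}{2(1-zx)}+z\big(g'(zx)-g'(0)\big),\qquad\text{where}\quad g(y)=\sum_{K\in\mathcal K}\frac{z^{v(K)}(1-y)^{-L_K}}{|\mathrm{Aut}\,K|}.$$
This series converges near $x=0$ because $u<R$. Its linear coefficient is $z^2/2+z^2g''(0)=m(u)$.

The requirement does exclude at least one cell. Otherwise, induction along an ear decomposition would put every connected bridgeless cubic multigraph in $\mathcal K$, and these have unbounded tree-width. Hence $\Phi'(0)<m(u)$.

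At $u=u_*$ we get $\Phi'(0)<1$, and by continuity this persists at some $u_1\in(u_*,R)$. For that value, there are small $x,t>0$ with $t+\Phi(x)\le x$. Iterating the equation for $P$ gives $P(t)\le x$, and the bound on its coefficients follows. ∎

*Proof of Proposition 5.2.* Let $S$ be a shape with kernel $K$ and deficiency $\delta\ge1$. Call a vertex *good* if it has degree three and its three edges are long, and *bad* otherwise. There is at least one bad vertex, and the bad vertices carry at most $6\delta$ half-edges. Since $q-1=\sum_v(\frac12\deg v-1)$, we have
$$u_1^{q(S)}\le C^\delta z^{\#\{\text{good vertices}\}}.\tag{5.1}$$

Deleting the bad vertices leaves pieces $P_1,\dots,P_k$. Their numbers of legs $a_1,\dots,a_k$ sum to at most $6\delta$.

*These pieces are admissible.* Every cell has at least two ports, because $K$ is bridgeless. Its edges are long, so by Lemma 5.1 a cell that is neither a vertex nor a cycle is a subdivision of a member of $\mathcal K$. If a cell has exactly two ports, its complement in $K$ is connected, again because $K$ is bridgeless. The two ports are then joined by an outside path containing a long edge, and Lemma 5.1 gives the extra requirement.

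*Encoding the shape.* In each isomorphism class of planted pieces, fix a representative together with a plane embedding of one of its spanning trees, legs included. Keep the minimal subtree containing the legs, and suppress its vertices of degree two. This gives a planted plane tree with as many ends as the piece has legs, and it orders those legs.

Plant each $P_i$ arbitrarily, identify it with its representative, and replace it in $K$ by this tree. The resulting multigraph $J$ is a connected minor of $K$ with $O(\delta)$ edges. Decorate $J$ with the set of bad vertices, the labels of the edges between them, and the planted plane structure of each tree. By Lemma 4.1, at most $C^\delta$ decorated multigraphs can arise. The shape $S$ is determined by the decorated $J$ and by the planted pieces to be substituted for its trees.

*Automorphisms.* Let $\mathrm{Aut}_0P_i$ be the group of automorphisms of $P_i$ fixing every leg. These extend to $S$, so $|\mathrm{Aut}\,S|\ge\prod_i|\mathrm{Aut}_0P_i|$.

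The automorphism group of a planted piece is a 2-group. Indeed, once a half-edge is fixed, so is its partner, and the other two half-edges at a vertex can only be exchanged. Exploring the piece therefore gives a chain of subgroups, each of index at most two in the previous one, ending with the trivial group. A 2-subgroup of the symmetric group on $a$ letters has order at most $2^a$. Hence $|\mathrm{Aut}\,P_i|\le2^{a_i}|\mathrm{Aut}_0P_i|$.

By (5.1) and Lemma 5.3, the shapes with a given decorated $J$ contribute at most $C^\delta\prod_i(2C)^{a_i}$. Summing over $J$ concludes the proof. ∎

## 6 The blocks of a sparse random graph

Fix $u_2\in(u_*,u_1)$. For small $\epsilon>0$ and $u\in[0,u_2]$, define a measure on the rooted 2-connected members of $\mathcal A$ by
$$\nu_{\epsilon,u}(\beta)=\epsilon^{-2}\,\frac{(1-\epsilon)^{b(\beta)}(u\epsilon^3)^{q(\beta)}}{|\mathrm{Aut}\,\beta|}.$$
We write $\nu(f)$ for the integral of $f$.

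For $K\in\mathcal K$, let $\mathbf K$ be the metric graph obtained by giving its edges independent exponential lengths of mean one. Put $I_K=\mathbb E\iint_{\mathbf K^2}d(x,y)\,dx\,dy$, and define
$$m_q(u)=\frac u2+\sum_{K\in\mathcal K}\frac{q(K)L_K}{|\mathrm{Aut}\,K|}u^{q(K)},\qquad m_W(u)=\frac u4+\sum_{K\in\mathcal K}\frac{I_K}{|\mathrm{Aut}\,K|}u^{q(K)},$$
$$m_2(u)=u+\sum_{K\in\mathcal K}\frac{L_K(L_K+1)(L_K+2)}{|\mathrm{Aut}\,K|}u^{q(K)}.$$

**Lemma 6.1.** *As $\epsilon\to0$, uniformly in $u\in[0,u_2]$, the integral $\nu((\epsilon b+q)^4)$ stays bounded, and*
$$\nu(\epsilon b)\to m(u),\qquad\nu(q)\to m_q(u),\qquad\nu(\epsilon^2b^2)\to m_2(u),\qquad\nu(\epsilon^2W)\to m_W(u).$$
*For small $\epsilon$, these integrals are continuous in $(\epsilon,u)$.*

*Proof.* The rooted cycle with $b$ non-root vertices has mass $\frac u2\epsilon(1-\epsilon)^b$, and $W\sim b^2/4$. Cycles therefore give the first term of each limit.

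Now fix a shape $S$ of rank $q$ with $L$ long edges. Its contribution is $1/|\mathrm{Aut}\,S|$ times a sum over the lengths of the long edges and over the root. We have $(1-\epsilon)^b\le\prod_{e\text{ long}}(1-\epsilon)^{l(e)-h}$. Summing this product over the lengths gives $\epsilon^{-L}$, and turns the $l(e)-h$ into independent geometric variables with parameter $\epsilon$. Under this law, $\epsilon(b+1)$ has fifth moment $O(q^5)$. As there are $b+1$ choices of root, the contribution of $S$ to $\nu((\epsilon b+q)^4)$ is at most
$$\frac{Cq^5u^q\,\epsilon^{-2+3q-L-1}}{|\mathrm{Aut}\,S|}\le\frac{C\,u_1^q\,\epsilon^{\delta(S)}}{|\mathrm{Aut}\,S|}.$$

By Proposition 5.2, the shapes of positive deficiency contribute $O(\epsilon)$ in total. The remaining bounds are summable because $u_1<R$. For fixed $K\in\mathcal K$, the rescaled lengths $\epsilon l(e)$ converge, with all their moments, to independent exponential variables. The total length of $\mathbf K$ has $j$-th moment $L_K(L_K+1)\cdots(L_K+j-1)$. Dominated convergence gives the limits and the continuity. ∎

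**Proposition 6.2.** *The rooted blocks $\beta_1,\dots,\beta_k$ of $\mathbf G_n$ satisfy, in probability,*
$$\frac{\max_ib_i}{\sqrt n}\to0,\qquad\frac1n\sum_ib_i^2\to1+m_2(u_*),\qquad\frac1n\sum_iW(\beta_i)\to1+m_W(u_*).$$

*Proof.* The integral $\nu(\epsilon b)$ is strictly increasing in $u$. By Lemma 6.1, for small $\epsilon$ the equation $\nu(\epsilon b)=1$ has a unique solution $u(\epsilon)$. This solution is continuous in $\epsilon$ and tends to $u_*$. By the intermediate value theorem, for large $n$ we may choose $\epsilon=\epsilon_n\to0$ such that, with $u=u(\epsilon)$,
$$n\epsilon^2\nu(q)=q_n.$$
In particular, $n\epsilon^2\asymp q_n$.

Take independent Poisson variables: $N_0$ with mean $n(1-\epsilon)$, counting bridges, and $N_\beta$ with mean $n\epsilon^2\nu(\beta)$ for each 2-connected type $\beta$. Put $X=\sum N_\beta b(\beta)$ and $Z=\sum N_\beta q(\beta)$. By (2.1), the block counts of $\mathbf G_n$ are distributed as these variables conditioned on
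$$E=\{N_0+X=n-1,\ Z=q_n\}.$$
Our choices give $\mathbb EX=n\epsilon$ and $\mathbb EZ=q_n$. Lemma 6.1 gives $\operatorname{Var}X=O(n)$ and $\operatorname{Var}Z=O(q_n)$.

We claim that $\mathbb P(E)\ge c/\sqrt{nq_n}$. We reveal the variables in four steps.

1. With probability at least $1/2$, the blocks that are not cycles contribute to $X$ and $Z$ within $C\sqrt n$ and $C\sqrt{q_n}$ of their means.
2. The number of cycles is Poisson with mean of order $q_n$. It then takes the value that makes $Z=q_n$ with probability at least $c/\sqrt{q_n}$.
3. The sizes of the cycles are independent, with mean $O(1/\epsilon)$ and variance $O(1/\epsilon^2)$. Since $\sqrt{q_n}/\epsilon\asymp\sqrt n$, we then have $|X-n\epsilon|\le C\sqrt n$ with probability at least $1/2$.
4. Finally, $N_0=n-1-X$ with probability at least $c/\sqrt n$.

This proves the claim. Every atom of $N_0$ is $O(1/\sqrt n)$, so any event $F$ determined by the $N_\beta$ satisfies
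$$\mathbb P(F\mid E)\le C\sqrt{q_n}\;\mathbb P(F).\tag{6.1}$$

The sums $\frac1n\sum N_\beta b(\beta)^2$ and $\frac1n\sum N_\beta W(\beta)$ have means $\nu(\epsilon^2b^2)$ and $\nu(\epsilon^2W)$. Their variances are at most $\nu(\epsilon^4b^4)/(n\epsilon^2)=O(1/q_n)$. For fixed $\eta>0$, the expected number of blocks with $b>\eta\sqrt n$ is $O(1/q_n)$ by the same fourth moment bound. Also, $X/n$ has mean $\epsilon$ and variance $O(1/n)$.

All the relevant deviations thus have probability $O(1/q_n)$, and by (6.1) they remain negligible given $E$. On $E$ there are $n-1-X$ bridges, each with $b=W=1$, and the result follows. ∎

## 7 Final proofs

*Proof of Theorem 1.1.* Given its rooted blocks, $\mathbf G_n$ is a uniform gluing. Propositions 3.1 and 6.2 yield the convergence, with
$$\gamma_{\mathcal A}=\frac{2\,\big(1+m_W(u_*)\big)}{\sqrt{1+m_2(u_*)}}.\tag{7.1}$$

Every connected bridgeless cubic multigraph has a subdivision containing $K_{2,3}$ as a minor. So $\mathcal K$ is empty for outerplanar graphs and for cacti. In that case $m(u)=u/2$ and $u_*=2$, so that $m_W(u_*)=1/2$ and $m_2(u_*)=2$. Hence $\gamma_{\mathcal A}=3/\sqrt3=\sqrt3$. ∎

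We turn to Theorem 1.2. Let $a(n,M)$ count the members of $\mathcal A$ on $[n]$ with $M$ edges, and let $c(j,q)$ count the connected members on $[j]$ with rank $q$. We need three bounds:
$$c(j,q)\le C^jj^{j-2},\qquad c(j,q)\le C^qq^{-q/2}j^{j-2+3q/2},\qquad c(j,q)\ge c_q\,j^{j-2+3q/2}.\tag{7.2}$$
The first follows from Lemma 4.1. The second holds, for $q\ge1$, even for the number of all connected graphs [5, Chapter 5]. The third holds for fixed $q$ and large $j$: sum (2.1) over graphs whose blocks are bridges and $q$ cycles of length at most $\sqrt j$.

We keep the assumptions of Theorem 1.2, and put $k_0=n-M$. Then $k_0\ge\eta n$ for some fixed $\eta>0$, on which constants may now depend. Ties between largest components are broken by the smallest label.

**Lemma 7.1.** *We have $|V(\mathbf H_n)|/n^{2/3}\to\infty$ in probability.*

*Proof.* Put $\theta=n^{-2/3}$ and fix $\kappa\ge1$. As is usual for random forests [14], let $\xi_1,\xi_2,\dots$ be independent, with $\mathbb P(\xi_1=j)=2j^{j-2}\mathrm e^{-j}/j!$. This law has mean $2$, and its atoms are of order $j^{-5/2}$. Let $S_k$ be the partial sums. For $\eta n\le k\le n$ we have
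$$\mathbb P\big(S_k=2k+t,\ \max_{i\le k}\xi_i\le\kappa/\theta\big)\le C_\kappa\,\theta\,\mathrm e^{-\theta t}\quad\text{for all }t,\tag{7.3}$$
$$\mathbb P(S_k=2k+t)\ge c\,n\,t^{-5/2}\quad\text{if }\theta t\text{ is large}.\tag{7.4}$$

For (7.3), split the sum into two halves. One of them exceeds its mean by at least $t/2$. Apply Chernoff's bound to that half, using
$$\mathbb E\big[\mathrm e^{2\theta(\xi_1-2)};\ \xi_1\le\kappa/\theta\big]\le1+C_\kappa/n.$$
The atoms of the other half are $O(\theta)$ by the stable local limit theorem [10].

For (7.4), observe that with probability at least $1/2$, any given $k-1$ of the variables are all at most $C/\theta$ and have a sum within $C/\theta$ of its mean. The remaining variable then takes the required value with probability at least $ct^{-5/2}$. The $k$ resulting events are disjoint.

Put $w_{j,q}=c(j,q)\mathrm e^{-j}/j!$. Suppose that a graph has $n_{j,q}$ components with $j$ vertices and rank $q$, for each $j$ and each $q\ge1$. Write $J=\sum jn_{j,q}$ and $\ell=\sum(q-1)n_{j,q}$. The graph then has $k=k_0+\ell$ tree components, and the number of such graphs is
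$$n!\,\mathrm e^n\,\frac{2^{-k}}{k!}\;\mathbb P(S_k=2k+2s-J-2\ell)\prod_{j,q}\frac{w_{j,q}^{n_{j,q}}}{n_{j,q}!}.\tag{7.5}$$
Let
$$\Gamma=n!\,\mathrm e^n\,\frac{2^{-k_0}}{k_0!}\exp\Big(\sum_{j\le1/\theta}w_{j,1}\Big).$$

For a lower bound on $a(n,M)$, allow only $q=1$, $j\le1/\theta$ and $J\le s$ in (7.5). By (7.2), $w_{j,1}\le C/j$. So for independent Poisson counts with means $w_{j,1}$, the variable $J$ has mean $O(1/\theta)=o(s)$. Markov's inequality and (7.4) give
$$a(n,M)\ge c\,\Gamma\,n\,s^{-5/2}.$$

Next consider the graphs whose components all have at most $\kappa/\theta$ vertices. By (7.3) and the inequality $2^{-k}/k!\le(2k_0)^{-\ell}2^{-k_0}/k_0!$, their number is at most
$$n!\,\mathrm e^n\,\frac{2^{-k_0}}{k_0!}\,C_\kappa\theta\,\mathrm e^{-2\theta s}\exp\Big(\sum_{j\le\kappa/\theta}\sum_{q\ge1}w_{j,q}\,\mathrm e^{\theta j}\Big(\frac{\mathrm e^{2\theta}}{2k_0}\Big)^{q-1}\Big).$$
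In the last exponent, the terms with $q=1$ sum to at most $\sum_{j\le1/\theta}w_{j,1}+C_\kappa$. By (7.2), those with $q\ge2$ sum to at most $C_\kappa\sum_{j\le\kappa/\theta}\sqrt j/n\le C_\kappa$. The proportion of such graphs is therefore at most $C_\kappa(\theta s)^{5/2}\mathrm e^{-2\theta s}$, which tends to zero. ∎

**Lemma 7.2.** *In probability, $q(\mathbf H_n)\to\infty$ and $q(\mathbf H_n)/|V(\mathbf H_n)|\to0$.*

*Proof.* A graph on $n-j$ vertices with $i\le M-j$ edges has at least $\eta n$ components. Joining two of them keeps it in $\mathcal A$, so double counting gives $a(n-j,i+1)\ge cn\,a(n-j,i)$.

The expected number of components with $j$ vertices and rank $q$ is
$$\binom nj\,c(j,q)\,\frac{a(n-j,\,M-j+1-q)}{a(n,M)}.$$
For $q=0$ this is at most $n$. Comparing the two expressions and using the first bound in (7.2), we see that in general it is at most $nC^j(C/n)^q$. For any fixed $\alpha>0$, the sum of these bounds over $j\ge n^{2/3}$ and $q\ge\alpha j$ tends to zero. With Lemma 7.1, this proves the second assertion.

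For the first, fix $q$ and $\kappa$. Consider the graphs whose largest component has rank $q$ and $j\ge\kappa n^{2/3}$ vertices. There are two cases.

*At least $n/10$ edges lie outside this component.* Delete one of them, and replace the component by any connected member of rank $q+1$ on the same vertex set. It remains the largest component. There are at least $c(j,q+1)\,n/10$ ways to do this, and at most $c(j,q)\,n^2$ ways to undo it. By (7.2), these graphs have probability at most $C_q\kappa^{-3/2}$.

*Fewer than $n/10$ edges lie outside it.* Then $j\ge n/3$ for large $n$. Make one vertex of the component isolated, and put a connected member of rank $q+1$ on the other $j-1$. There are $j\,c(j-1,q+1)$ ways to do this. To undo it we choose one of at most four large components, one of at most $n$ isolated vertices, and one of $c(j,q)$ graphs. By (7.2), these graphs have probability at most $C_qn^{-1/2}$.

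Since $\kappa$ is arbitrary, Lemma 7.1 gives $\mathbb P(q(\mathbf H_n)=q)\to0$ for each $q$. ∎

*Proof of Theorem 1.2.* Given its vertex set and its rank, $\mathbf H_n$ is uniform among the connected members of $\mathcal A$ with these parameters. By Lemma 7.2, the parameters satisfy the hypotheses of Theorem 1.1 in probability. That theorem holds along every admissible sequence of parameters, with the same limit, so the convergence follows. ∎
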